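# EXHAUSTIVE DIMENSION REDUCTION: WHEN THE ROOT-n RATE IS ATTAINABLE

Claude

*Autonomous unpublished manuscript*

Li, Zha and Chiaromonte showed that the whole central subspace can be estimated at the $\sqrt n$-rate if the predictor is elliptical, has four moments and satisfies an inequality between conditional variances. We construct an estimator for which ellipticity and two moments suffice, whatever the form of the regression. Under mild regularity of the predictor, ellipticity can be weakened to the linearity condition. If linearity is dropped as well, no rate can be guaranteed. For predictors with an arbitrary bounded density and a link of Hölder smoothness $s>1$, we prove that the minimax exponent is $\min\{1/2,(s+1)/(q+2)\}$, where $q$ is the structural dimension. In that model the $\sqrt n$-rate is attainable if and only if $q\le 2s$.

## 1. Introduction and background

Let $Y$ be a real response and $X\in\mathbb R^p$ a continuous predictor. A subspace with orthogonal projection $P$ is a *dimension reduction subspace* if $Y\perp\!\!\!\perp X\mid PX$. We assume that one such subspace is contained in all the others. It is the *central subspace* $\mathcal S_{Y|X}$, and we write $P_0$ for its projection. Its dimension $q$, with $1\le q<p$, is taken as known. An estimator $\hat P$ based on $n$ independent observations is *$\sqrt n$-exhaustive* if $\|\hat P-P_0\|=O_p(n^{-1/2})$ in operator norm.

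The main result of Li, Zha and Chiaromonte [11, Theorems 2.1 and 2.2] is that simple contour regression is $\sqrt n$-exhaustive for elliptical predictors with four moments, subject to their Assumption 2.1. For a standardized predictor and an independent copy $(\tilde X,\tilde Y)$, that assumption requires the quadratic form of
$$K(c)=E[(\tilde X-X)(\tilde X-X)^T\mid |\tilde Y-Y|\le c]$$
to be smaller on unit vectors of $\mathcal S_{Y|X}$ than on those of its orthogonal complement.

This restricts the regression. Take $X\sim N(0,I_p)$ and $Y=\operatorname{sign}(X_1X_2X_3)+\varepsilon$, with $\varepsilon$ independent of $X$. Given $Y$, any two coordinates of $X$ remain independent standard normal, so $K(c)=2I_p$ for all $c$. The example defeats every method based on the first two moments of $X$ given $Y$, including sliced inverse regression [12], directional regression [10] and the recent methods of [14]. For general contour regression, Liu and Liao [13] obtain the $\sqrt n$-rate when the variance of the regression function along segments is known exactly.

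Other exhaustive methods ask more of the predictor. Fourier methods use normality or a smooth predictor density [21, 22]. Distance covariance uses independence between the relevant and irrelevant parts of $X$ [19]. Smoothed gradient outer products use a known predictor density [20]. Semiparametric estimators rely on smoothness and nondegeneracy conditions [15, 16, 18].

Local methods ask little of the predictor but are limited by $q$. With a twice differentiable link, the $\sqrt n$-rate is obtained in [8] for $q\le3$. Dalalyan, Juditsky and Spokoiny [4] obtain $n^{-2/\max(4,q)}$, up to logarithms, for regular designs.

We prove three results.

1. Ellipticity and two moments suffice for $\sqrt n$-exhaustive, asymptotically normal estimation. So does linearity, for a regular predictor. The law of $Y$ given $P_0X$ is unrestricted (Theorem 2.1).
2. If only linearity is removed from these hypotheses, every estimator converges arbitrarily slowly at some fixed distribution (Theorem 3.1).
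3. With a link of smoothness $s>1$ in place of linearity, the minimax exponent is $\min\{1/2,(s+1)/(q+2)\}$ (Theorems 4.1 and 5.1). For $s=2$ and random design, this removes the logarithms in [4] for $q\le 4$ and improves $n^{-2/q}$ to $n^{-3/(q+2)}$ for $q>4$. It also shows that no method overcomes the restriction $q\le4$.

The third result owes much to Aronow and Lopatto [1], who found the exponent $2(s+1)/(d+4)$ for estimating a constant variance under a rough $d$-dimensional design. The combination of close pairs with interpolation nodes appears there. So does the scheme of our lower bound: approximate cardinal polynomials, signed corrections absorbed in a random design density, reweighted priors and clusters of observations. The additional difficulty here is that the unknown parameter determines both the argument of the link and which observations are close.

Sections 2 and 3 prove the first two results. Sections 4 and 5 give the upper and lower minimax bounds, and Section 6 lists what remains open. Two auxiliary lemmas are proved in the Appendix. Throughout, $\mathcal G$ is the set of orthogonal projections of rank $q$, and $c,C$ are positive constants that may change from line to line.

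## 2. Estimation under ellipticity or linearity

### 2.1. *Basic concepts*

Let $O_0=(B_0,C_0)$ be an orthogonal matrix with $B_0B_0^T=P_0$. Put
$$U=B_0^TX,\qquad V=C_0^TX,\qquad \Sigma(u)=\operatorname{var}(V\mid U=u).$$

**ASSUMPTION 2.1.** $E|X|^2<\infty$, and one of the following holds.

- **(E)** $X$ is elliptical, has nonsingular variance and has no atom.
- **(L)** $X$ has a density and $E(V\mid U)$ is affine in $U$. The density of $U$ vanishes outside an open convex set $\Omega$, on which it is positive and locally square integrable. The matrix $\Sigma(u)$ is continuous and positive definite on $\Omega$.

In both cases $E(V\mid U)=A_0U+b_0$ for some $A_0,b_0$. The residual $W=V-A_0U-b_0$ therefore satisfies
$$E(W\mid U,Y)=0,\qquad E(WW^T\mid U,Y)=\Sigma(U).\tag{1}$$

For $P\in\mathcal G$, choose an orthogonal matrix $(B,C)$ with $BB^T=P$. Put $R_i=C^TX_i-AB^TX_i-b$ and
$$D_n(P)=\min_{A,b}\frac1{n^2}\sum_{i,j=1}^nR_i^TR_j\exp\Big\{-\frac{|P(X_i-X_j)|^2+(Y_i-Y_j)^2}{2}\Big\}.$$
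This does not depend on the choice of $(B,C)$. As in contour regression, pairs are weighted at a fixed bandwidth, but the weight now involves the candidate index as well as the response.

The first equation in (1) belongs to the family studied by Ma and Zhu [15], and the conversion of a conditional moment equation into such a criterion follows [2, 9]. Two things need proof: that the equation is always nondegenerate at $P_0$, and that its other solutions can be avoided.

### 2.2. *Population-level nondegeneracy*

**LEMMA 2.1.** *Let Assumption 2.1 hold. Let $\Gamma$ be a $q\times(p-q)$ matrix and $\ell:\mathbb R^q\to\mathbb R^{p-q}$ an affine map. Suppose that*
$$E[\{\Sigma(U)\Gamma^T\nabla g(U)-\ell(U)g(U)\}I(Y\le y)]=0\tag{2}$$
*for all $g\in C_c^\infty(\mathbb R^q)$ and $y\in(-\infty,\infty]$. Then $\Gamma=0$ and $\ell=0$.*

**PROOF.** In both cases $U$ has a density $\varphi$, so $\Gamma=0$ implies $\ell=0$. Suppose $\Gamma\ne0$, and put $m_y(u)=\Pr(Y\le y\mid U=u)$. We shall find a nonzero subspace $\mathcal E\subset\mathbb R^q$ along which every $m_y$ is almost everywhere constant. Then $B_0\mathcal E^\perp$ is a dimension reduction subspace of dimension less than $q$, a contradiction.

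*Case (E).* We can write $U=u_0+G_1Z_1$ and $W=G_2Z_2$, where $G_1,G_2$ are invertible and $Z=(Z_1,Z_2)$ is spherical. Then $\Sigma(u)=\sigma^2(u)G_2G_2^T$ for a scalar function $\sigma^2$. In the coordinate $z=G_1^{-1}(u-u_0)$, the function $k=\sigma^2\varphi$ is proportional to
$$E\big[|Z|^{2-p}(|Z|^2-|z|^2)_+^{(p-q)/2}\big].$$
It is therefore locally bounded away from zero on the open convex set $\{|z|<\operatorname{ess\,sup}|Z|\}$, which carries $U$.

Choose $e$ with $v=\Gamma G_2G_2^Te\neq0$. By (2), in the sense of distributions,
$$\partial_vk=-(e^T\ell)\varphi,\qquad \partial_v(m_yk)=-m_y(e^T\ell)\varphi .$$
On almost every line parallel to $v$, both $k$ and $m_yk$ are thus locally absolutely continuous. Their quotient has derivative zero within the convex set. Take $\mathcal E=\operatorname{span}(v)$.

*Case (L).* Let $\mathcal E$ be the range of $\Gamma$. The matrix $a(u)=\Gamma\Sigma(u)\Gamma^T$ is positive definite on $\mathcal E$ and vanishes on $\mathcal E^\perp$. Multiplying (2) by $\Gamma$ shows that both $h=\varphi$ and $h=m_y\varphi$ satisfy
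$$\int\{\operatorname{tr}(a\,DG)-(\Gamma\ell)^TG\}\,h=0\tag{3}$$
for smooth, compactly supported, $\mathcal E$-valued fields $G$.

Only derivatives along $\mathcal E$ occur in (3). Apply it to products of a function of the $\mathcal E$-coordinate and a function of the $\mathcal E^\perp$-coordinate, with the first factor in a countable dense family. By Fubini's theorem, (3) holds on almost every slice $\Omega\cap(u+\mathcal E)$, and $\varphi$ is positive and locally square integrable there.

In such a slice, take a small ball $D$ with center $u_*$ and radius $\varrho$. Choose $\lambda$ so that $h=(m_y-\lambda)\varphi$ has integral zero on $D$. Bogovskii's theorem [7, Section III.3] gives $G_0\in H_0^1(D;\mathcal E)$ with
$$\operatorname{div}G_0=h,\qquad \|DG_0\|_2+\varrho^{-1}\|G_0\|_2\le C\|h\|_2,$$
where $C$ depends only on the dimension. By density we may insert $G=a(u_*)^{-1}G_0$ in (3). This gives
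$$\int_Dh^2=\int_D\big[\operatorname{tr}\{(a(u_*)-a)DG\}+(\Gamma\ell)^TG\big]h
\le C_{u_*}\Big(\sup_D\|a-a(u_*)\|+\varrho\Big)\int_Dh^2 .$$
For small $\varrho$ it follows that $h=0$ on $D$. Hence $m_y$ is locally constant on the slice, and so constant, because the slice is convex. □

### 2.3. *Estimation and $\sqrt n$-exhaustiveness*

To avoid false solutions we use a pilot estimator, in the spirit of [6]. No rate is required of it.

Take integers $J_n\to\infty$ with $J_n^{2q}=o(\sqrt n)$. Partition $\mathbb R^q$ into the cubes of side $1/J_n$ in $[-J_n,J_n)^q$ and one remaining cell. Let $F_n$ be the empirical law and $\Phi$ the standard normal distribution function. For $B^TB=I_q$, set
$$T_n(B)=\int\sum_{\text{cells }Q}\frac{F_n(B^TX\in Q,\ Y\le y)^2}{F_n(B^TX\in Q)}\,d\Phi(y),$$
with $0/0=0$. Let $\tilde B$ maximize $T_n$, and put $\tilde P=\tilde B\tilde B^T$.

**LEMMA 2.2.** *Under Assumption 2.1, $\tilde P\to P_0$ in probability.*

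The proof is in the Appendix. Our estimator $\hat P$ is any measurable minimizer over $\mathcal G$, to within $n^{-2}$, of
$$D_n(P)+n^{-1/2}\|P-\tilde P\|^2.\tag{4}$$

**THEOREM 2.1.** *Under Assumption 2.1, $\sqrt n(\hat P-P_0)$ converges in distribution to a centered Gaussian matrix. In particular, $\hat P$ is $\sqrt n$-exhaustive.*

**PROOF.** Parametrize a neighborhood of $P_0$ by
$$(B_\Gamma,C_\Gamma)=O_0\exp\begin{pmatrix}0&-\Gamma\\ \Gamma^T&0\end{pmatrix}.$$
To first order, $B_\Gamma^TX=U+\Gamma V$ and $C_\Gamma^TX=V-\Gamma^TU$. Write $\theta=(\Gamma,A,b)$ and $\theta_0=(0,A_0,b_0)$.

Let $\mathcal H$ be the real Hilbert space of $\mathbb C^{p-q}$-valued functions of $(\omega,\tau)$ that are square integrable under $N(0,I_{q+1})$. Define $\Psi(\theta)\in\mathcal H$ by
$$\Psi(\theta)(\omega,\tau)=E\big[(C_\Gamma^TX-AB_\Gamma^TX-b)\,e^{i\omega^TB_\Gamma^TX+i\tau Y}\big],$$
and let $\Psi_n$ be its sample version. Then $D_n(B_\Gamma B_\Gamma^T)=\min_{A,b}\|\Psi_n(\theta)\|^2$.

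By (1), $\Psi(\theta_0)=0$. By the central limit theorem in $\mathcal H$, $\sqrt n\Psi_n(\theta_0)$ has a centered Gaussian limit. The integrand is continuously differentiable in $\theta$, and the $\mathcal H$-norm of its derivative is locally bounded by $C(1+|X|^2)$. The uniform law of large numbers for this derivative gives, for any random $h=o_p(1)$,
$$\Psi_n(\theta_0+h)=\Psi_n(\theta_0)+Mh+o_p(|h|),\qquad M=D\Psi(\theta_0).\tag{5}$$

For $h=(\Gamma,\dot A,\dot b)$, differentiation and (1) give
$$(Mh)(\omega,\tau)=E\big[\{i\Sigma(U)\Gamma^T\omega-\ell(U)\}e^{i\omega^TU+i\tau Y}\big],$$
where $\ell(u)=\Gamma^Tu+A_0\Gamma(A_0u+b_0)+\dot Au+\dot b$. If $Mh=0$, this continuous function vanishes everywhere. Uniqueness of Fourier transforms lets us replace $e^{i\tau Y}$ by $I(Y\le y)$. Integrating against the Fourier transform of $g$ then gives (2). By Lemma 2.1, $h=0$. Thus $M$ is injective.

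Comparing (4) at $\hat P$ and at $P_0$ gives
$$\|\hat P-\tilde P\|^2\le\|P_0-\tilde P\|^2+O_p(n^{-1/2}).$$
So $\hat P$ is consistent, and its coordinate satisfies $\hat\Gamma=o_p(1)$. Let $(\hat A,\hat b)$ attain $D_n(\hat P)$. Then
$$\|\Psi_n(\hat\Gamma,\hat A,\hat b)\|\le\|\Psi_n(\hat\Gamma,A_0,b_0)\|=o_p(1).$$
The map $(A,b)\mapsto\Psi_n(\hat\Gamma,A,b)$ is affine, and its linear part converges to a restriction of $M$. Therefore $\hat h=(\hat\Gamma,\hat A,\hat b)-\theta_0=o_p(1)$.

For $h=o_p(1)$, the penalty in (4) differs from its value at $P_0$ by $o_p(n^{-1/2}|h|)$. By (5), and apart from a term free of $h$, the penalized criterion is
$$\|\Psi_n(\theta_0)+Mh\|^2+o_p(|h|^2+n^{-1}).$$
Compare $\hat h$ with $h^*=-(M^*M)^{-1}M^*\Psi_n(\theta_0)=O_p(n^{-1/2})$. We obtain $\|M(\hat h-h^*)\|^2=o_p(|\hat h|^2+n^{-1})$, and hence $\hat h=h^*+o_p(n^{-1/2})$. The delta method finishes the proof. □

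## 3. Impossibility without linearity

One would like to dispense with linearity too. The next theorem shows that this cannot be done, even at a fixed distribution. The mechanism is related to the hardness of testing conditional independence [17].

**THEOREM 3.1.** *Let $\hat P_n$ be any sequence of estimators, and let $a_n\downarrow0$. There is a distribution of structural dimension $q$ such that*
$$\liminf_{n\to\infty}\Pr(\|\hat P_n-P_0\|\le a_n)=0.$$
*It can be chosen so that $Y\in\{-1,1\}$, $E(Y\mid X=x)$ is continuous, and $X$ has a continuous positive density on the closed unit ball. All of (L) except linearity then holds.*

**PROOF.** Consider triples $(P,m,\varphi)$, where $P\in\mathcal G$ and $m,\varphi$ are continuous on the ball, with $m=m\circ P$ and $\int\varphi=1$. They form a complete space under the uniform metric.

Let $\mathcal M$ be the open subset on which $|m|<1$, $\varphi>0$, and $\partial_vm\ne0$ as a distribution on the open ball for every unit $v$ in the range of $P$. Each point of $\mathcal M$ defines the joint density $\varphi(x)\{1+ym(x)\}/2$. Its central subspace is the range of $P$, since $\partial_vm=\partial_{Pv}m$ for all $v$.

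The sets
$$\mathcal M_{N,k}=\{\Pr(\|\hat P_n-P\|\le a_n)\ge1/k\text{ for all }n\ge N\}$$
are closed in $\mathcal M$, because each probability is upper semicontinuous in the triple. By Baire's theorem, it suffices to show that they have empty interior.

Suppose $\mathcal M_{N,k}$ contains a neighborhood of $(P,m,\varphi)$. Fix a small $\epsilon>0$. Let $P'$ be within $\epsilon$ of $P$, and so close that $\Delta=m-m\circ P'$ satisfies $|\Delta|\le\epsilon^2$. Take a unit vector $e$ in the range of $P'$, and put $\sigma_\omega(x)=\cos(\omega e^Tx)$. Define
$$m_\omega=m\circ P'+\epsilon\sigma_\omega,\qquad \varphi_\omega=Z_\omega^{-1}\varphi\,(1+2\Delta\sigma_\omega/\epsilon).$$
The normalizing constant $Z_\omega$ tends to 1 by the Riemann–Lebesgue lemma. Hence $(P',m_\omega,\varphi_\omega)\in\mathcal M_{N,k}$ for all large $\omega$.

Fix $n\ge N$, and average the corresponding $n$-sample densities over $\omega\in[H,2H]$. For almost all $(x_1,\dots,x_n)$, the numbers $e^Tx_i$ are rationally independent. By the Kronecker–Weyl theorem, their phases become independent and uniform as $H\to\infty$. If $\sigma$ is the cosine of a uniform phase, then
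$$E\{(1+2\Delta\sigma/\epsilon)(1+y\,m\circ P'+y\epsilon\sigma)\}=1+ym .$$
By Scheffé's lemma, the averaged law converges in total variation to the $n$-sample law of $(P,m,\varphi)$. Under that law, therefore, $\Pr(\|\hat P_n-P'\|\le a_n)\ge1/k$.

Apply this to $k+1$ distinct choices of $P'$. For large $n$ the $k+1$ events are disjoint, which is a contradiction. □

## 4. Estimation with a smooth link

### 4.1. *The model*

Fix $s>1$ and put $k=\lceil s\rceil-1$. Let $\mathcal F(L)$ consist of the functions on $\mathbb R^q$ whose derivatives of orders $0,\dots,k$ are bounded by $L$, and whose $k$th derivative is $(s-k)$-Hölder with constant $L$. Derivatives are measured in operator norm.

Let $\mathcal P(s,L,\kappa)$ be the class of distributions with the following properties.

- **(a)** $X$ takes values in $[0,1]^p$ and has a density bounded by $L$.
- **(b)** $Y\perp\!\!\!\perp X\mid\beta^TX$ and $m(X):=E(Y\mid X)=f(\beta^TX)$, where $\beta^T\beta=I_q$ and $f\in\mathcal F(L)$.
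- **(c)** $E[e^{\lambda\{Y-m(X)\}}\mid X]\le e^{L^2\lambda^2/2}$ for all real $\lambda$.
- **(d)** $E\operatorname{var}\{m(X)\mid(I-vv^T)X\}\ge\kappa|\beta^Tv|^2$ for all unit vectors $v$.

Condition (d) measures identifiability by the variance along lines, the quantity behind general contour regression. It implies $P_0=\beta\beta^T$. Put
$$\rho_n=n^{-\min\{1/2,\ (s+1)/(q+2)\}}.$$

**THEOREM 4.1.** *For $s>1$ and $L,\kappa>0$, there is an estimator such that*
$$\sup_{\mathcal P(s,L,\kappa)}E\|\hat P-P_0\|\le C\rho_n .$$

Constants in this section depend only on $p,q,s,L,\kappa$.

### 4.2. *A separation lemma*

Put $C_0=3L\sqrt p$ and $N_d=n\min(1,dn^{s/q})^q$. For $\rho_n\le d\le1$,
$$N_dd^2=\min(nd^2,\ n^{s+1}d^{q+2})\ge(d/\rho_n)^2.\tag{6}$$

**LEMMA 4.1.** *Assume (a). Let $B^TB=I_q$, $|\psi|\le C_0$ and $E\operatorname{var}\{\psi(X)\mid B^TX\}\ge\kappa/16$. There are constants $\eta_0,c_0>0$ such that, for each $d\in(0,1]$, with probability at least $1-Ce^{-cN_d}$,*
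$$\#\{i:|h(B^TX_i)-d\psi(X_i)|\ge\eta_0d\}\ge c_0N_d\quad\text{for every }h\in\mathcal F(2L).$$

**PROOF.** The vector $B^TX$ has bounded density and bounded support. Cover the support by $O(n)$ disjoint cubic cells of side $r=n^{-1/q}$. Divide each cell into subcells of side $tr$, where the integer $1/t$ is chosen at the end. No constant below depends on $t$.

For a subcell $Q$, let $\pi_Q\le Ct^q/n$ be its probability, and put $v_Q=\operatorname{var}\{\psi(X)\mid B^TX\in Q\}\le C_0^2$. Then $\sum\pi_Qv_Q\ge\kappa/16$. Call $Q$ *rich* if $\pi_Q\ge ct^q/n$ and $v_Q\ge c$. For small $c$, the other subcells contribute at most $\kappa/32$ to the sum. There are therefore at least $cnt^{-q}$ rich subcells, and at least $cn$ cells each contain at least $ct^{-q}$ of them. We use only these cells. Each has probability between $c/n$ and $C/n$.

Except on an event of probability $e^{-cn}$, the sample contains two independent Poisson samples of mean size $n/4$. Let $D$ be the dimension of the space of polynomials of degree at most $k$ on $\mathbb R^q$. Call a cell *good* if both of the following hold.

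- The first sample has exactly two points in it. They share a subcell, and their $\psi$-values differ by at least $c_1$.
- The second sample has exactly $D$ points in it. After the cell is rescaled to the unit cube, their polynomial interpolation determinant has modulus at least $c_2$.

Two draws from a rich subcell have $\psi$-values differing by at least a small constant $c_1$ with probability at least $c$. So the first event has probability at least $cn^2\sum_{Q\text{ rich}}\pi_Q^2\ge ct^q$, the sum being over the given cell. The second has probability at least $c$ for small $c_2$, because the rescaled points have bounded density and the determinant is a nonzero polynomial. Different cells are independent. By Chernoff's bound, there are at least $cnt^q$ good cells with probability at least $1-e^{-cnt^q}$.

Put $\eta_0=\min(1,c_1/4)$. Suppose that $|h-d\psi|<\eta_0d$ at all $D+2$ points of a good cell. Then $|h|\le Cd$ at the $D$ nodes. On the cell, the Taylor polynomial of $h$ has remainder $O(r^s)$, and the remainder has gradient $O(r^{s-1})$. Interpolation at the nodes therefore gives $r|\nabla h|\le C(d+r^s)$ on the cell. The values of $h$ at the close pair thus differ by at most $C_2t(d+r^s)$.

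Take $1/t$ to be the smallest positive integer for which this last bound is at most $c_1d/2$. The values of $d\psi$ at the pair then differ by less than $c_1d$, a contradiction. So every good cell supplies an index counted in the lemma. Finally, $nt^q\asymp N_d$. □

### 4.3. *Construction of the estimator*

We localize $P_0$ by successive tests, following the method of Le Cam and Birgé [3].

**PROOF OF THEOREM 4.1.** For $P=BB^T\in\mathcal G$ and $d>0$, write
$$m(x)=f_B(B^Tx)+d\,\psi_{P,d}(x),$$
where $f_B(u)=f(\beta^TBu)$ belongs to $\mathcal F(L)$ and
$$\psi_{P,d}(x)=\frac1d\int_0^1\nabla f\big(\beta^T\{P+\tau(I-P)\}x\big)^T\beta^T(I-P)x\,d\tau .$$
Recall that $\|\beta^T(I-P)\|=\|P-P_0\|$. If $\|P-P_0\|\le3d$, then $|\psi_{P,d}|\le C_0$. Since $s>1$, these functions are also equicontinuous, uniformly over the model. They therefore lie in a fixed compact set $\mathcal K\subset C([0,1]^p)$ of functions bounded by $C_0$.

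Choose a unit $v\in\ker P$ with $|\beta^Tv|=\|P-P_0\|$. Since $B^TX$ is a function of $(I-vv^T)X$, condition (d) gives
$$E\operatorname{var}\{\psi_{P,d}(X)\mid B^TX\}\ge\kappa\|P-P_0\|^2/d^2.\tag{7}$$

*The tests.* Put $\eta=\min(\eta_0,\sqrt\kappa)/4$, and fix a finite $\eta$-net $\mathcal K_0\subset\mathcal K$. Given $P$ and $d\in[\rho_n,1]$, define the convex set
$$\mathcal C=\{(h(B^TX_i)+e_i)_{i\le n}:h\in\mathcal F(L),\ \max_i|e_i|\le\eta d\}.$$
Let $\mathcal C_\psi$ be its translate by $(d\psi(X_i))_{i\le n}$, and put $\tau_d=\eta_0d(c_0N_d)^{1/2}/2$.

For each $\psi\in\mathcal K_0$ with $\operatorname{dist}(\mathcal C,\mathcal C_\psi)\ge\tau_d$, choose a unit vector $w_\psi$ such that
$$\inf_{z\in\mathcal C_\psi}w_\psi^Tz\ge\sup_{z\in\mathcal C}w_\psi^Tz+\tau_d .$$
Reject $P$ at scale $d$ if, for one of these $\psi$,
$$w_\psi^T(Y_1,\dots,Y_n)^T>\sup_{z\in\mathcal C}w_\psi^Tz+\tau_d/2 .$$

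Put $\eta'=\min(1/2,\eta/C_0)$. There are two cases to control.

- If $\|P-P_0\|\le\eta'd$, the mean vector $(m(X_i))_i$ lies in $\mathcal C$. By (c) and (6), rejection has probability at most $Ce^{-c(d/\rho_n)^2}$.
- If $d/2<\|P-P_0\|\le3d$, choose $\psi\in\mathcal K_0$ within $\eta$ of $\psi_{P,d}$. The mean vector lies in $\mathcal C_\psi$. By (7), Lemma 4.1 applies to $\psi$, and on its event $\operatorname{dist}(\mathcal C,\mathcal C_\psi)\ge\tau_d$. Acceptance therefore has probability at most $Ce^{-c(d/\rho_n)^2}$.

*Localization.* Let $d_j=2^{-j}$, and let $J$ be the last index with $d_J\ge\rho_n$. Fix a maximal $\eta'd_j$-separated set $\mathcal N_j\subset\mathcal G$ for each $j$. Start from any $P^{(0)}\in\mathcal G$. For $j=0,\dots,J$, let $P^{(j+1)}$ be the first element of $\mathcal N_j$ that is within $3d_j/2$ of $P^{(j)}$ and is accepted at scale $d_j$. If there is none, keep $P^{(j)}$. Set $\hat P=P^{(J+1)}$.

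Only a bounded number of points of $\mathcal N_j$ lie within $3d_j$ of $P_0$. If none of their tests makes either of the two errors above, then $\|P^{(j)}-P_0\|\le d_j$ implies $\|P^{(j+1)}-P_0\|\le d_{j+1}$. If the first error occurs at stage $j$, the final distance is at most $d_j+\sum_{l\ge j}3d_l/2=4d_j$. Hence
$$E\|\hat P-P_0\|\le\rho_n+C\sum_{j\le J}d_je^{-c(d_j/\rho_n)^2}\le C\rho_n.\qquad\square$$

## 5. Optimality of the exponent

**THEOREM 5.1.** *Let $s>1$, and let $L$ be large enough and $\kappa$ small enough, depending only on $p,q,s$. Put*
$$\mathcal R_n=\inf_{\hat P}\sup_{\mathcal P(s,L,\kappa)}E\|\hat P-P_0\|.$$
*Then $\mathcal R_n\ge cn^{-1/2}$. If $q>2s$, then for every $\epsilon>0$ and all large $n$,*
$$\mathcal R_n\ge n^{-(s+1)/(q+2)-\epsilon}.$$
*Both bounds hold already for the subclass with $Y\in\{-1,1\}$ and predictor density between $1/2$ and $2$.*

The idea is to correlate a random design density with a random link. Given the design points, the link then imitates a rotation of the subspace.

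### 5.1. *Random densities with prescribed moments*

Fix an integer $K$ and a measurable set $\mathcal W$. For a function $G$ on $\mathcal W^k$, let $\|G\|_*$ be the infimum of the total variations of the signed measures $\mu$ for which
$$G(x_1,\dots,x_k)=\int\prod_{i=1}^k\psi_{i,\xi}(x_i)\,\mu(d\xi),$$
with jointly measurable factors satisfying $|\psi_{i,\xi}|\le1$. For a family $G=(G_0,\dots,G_K)$, where $G_k$ is a symmetric function on $\mathcal W^k$, put $\|G\|_*=\sum_k\|G_k\|_*$. These norms are submultiplicative under pointwise products.

**LEMMA 5.1.** *Given $K$, $M$ and $\vartheta\in(0,1)$, there is $\eta_*>0$ with the following property. Let $E_1,\dots,E_M$ be families of norm at most $\eta_*$ whose components of order zero vanish. Then there are a family $F$ and probability laws $\Lambda_b$, affine in $b\in[-1,1]^M$, of a random function $\varphi:\mathcal W\to[1-\vartheta,1+\vartheta]$, such that*
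$$\int\varphi^{\otimes k}\,d\Lambda_b=F_k\Big(1+\sum_\alpha b_\alpha E_{\alpha,k}\Big),\qquad 0\le k\le K.$$

The proof is in the Appendix.

### 5.2. *Approximate interpolation*

Let $t\in(0,1/2)$, and let $z_1,\dots,z_k$, with $k\le K$, range over a fixed bounded subset of $\mathbb R^q$. Define
$$L_j(z)=\int_{\mathcal V}\prod_{i\ne j}(z-z_i)^T(z_j-z_i)\,e^{-v_i|z_j-z_i|^2}\,dv,$$
where $\mathcal V=\{v\in(0,\infty)^{k-1}:\prod_{i\ne j}(1+v_i)\le t^{-2}\}$. For $k=1$, put $L_1=1$. The polynomial $L_j$ has degree less than $K$ and vanishes at $z_i$ for $i\neq j$. Write $\lambda_j=L_j(z_j)$.

**LEMMA 5.2.** *Each coefficient of $L_j$, as a function of $(z_1,\dots,z_k)$, has $\|\cdot\|_*$-norm at most $Ct^{-1}\log^{K-1}(1/t)$. For distinct points and any $\gamma>0$,*
$$0\le1-\lambda_j\le\min\Big\{1,\ t^\gamma\prod_{i\ne j}C_\gamma|z_i-z_j|^{-\gamma}\Big\}.$$

**PROOF.** For $\xi\sim N(0,I_q)$ and $w=z_j-z_i$,
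$$e^{-v|w|^2}=E\cos(\sqrt{2v}\,\xi^Tw),\qquad we^{-v|w|^2}=(2v)^{-1/2}E\{\xi\sin(\sqrt{2v}\,\xi^Tw)\}.$$
Use the addition formulas, with the first identity for $v\le1$ and the second for $v>1$. Each coordinate of $we^{-v|w|^2}$ then has norm at most $C(1+v)^{-1/2}$. The first assertion follows from
$$\int_{\mathcal V}\prod(1+v_i)^{-1/2}dv\le t^{-1}\int_{\mathcal V}\prod(1+v_i)^{-1}dv\le t^{-1}\{2\log(1/t)\}^{k-1}.$$

For independent standard exponential variables $\zeta_i$,
$$1-\lambda_j=\Pr\Big\{\prod_{i\ne j}(1+\zeta_i|z_i-z_j|^{-2})>t^{-2}\Big\}.$$
Markov's inequality with exponent $\gamma/2$ gives the second assertion. □

### 5.3. *Proof of Theorem 5.1*

Write $u=(x_1,\dots,x_q)^T$ for the first $q$ coordinates of a point of the cube, and $w$ for its next coordinate. Fix a smooth, compactly supported $f_0$ that equals $|u|^2/(16p)$ on $|u|\le2\sqrt p$. Assume first that $q>2s$. Fix $\epsilon\in(0,1)$ and an integer $K>1/\epsilon$. Set
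$$r=n^{-(1+\epsilon)/q},\qquad t=n^{-(q-2s)/\{q(q+2)\}},\qquad A=r^s/\log n,\qquad\delta=tr^sn^{-\epsilon}.$$

**(i) The regressions.** Let $\chi$ be a tensor-product cardinal B-spline of sufficiently high order. It is compactly supported and has $\lceil s\rceil$ continuous derivatives. By Marsden's identity [5], every polynomial $g$ of degree less than $K$ can be written as
$$g=\sum_{l\in\mathbb Z^q}(S_lg)\,\chi(\cdot-l),$$
where the linear functionals $S_l$ are translates of one another.

Let $\pi$ be the law of independent uniform variables $a_l\in[-1,1]$, indexed by $|l|_\infty\le2/r$. Define
$$f_a(u)=f_0(u)+A\sum_la_l\chi(u/r-l),$$
$$m_1(a,x)=f_a(u),\qquad m_0(a,x)=f_a(u+\delta we_1).$$
We take $Y\in\{-1,1\}$ with one of these conditional means. Both are bounded by $1/3$ for large $n$. The two index spaces are at distance $\delta/\sqrt{1+\delta^2}$.

With any design density between $1/2$ and $2$, these laws belong to $\mathcal P(s,L,\kappa)$ for large $n$. Indeed, the spline term has Hölder norm $o(1)$, which gives (a)–(c). For (d), the conditional expectation of $m(X)$ given $(I-vv^T)X$ is invariant under translation along $v$, so
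$$E\operatorname{var}\{m(X)\mid(I-vv^T)X\}\ge c\int_0^{1/4}\!\!\int_{[1/4,3/4]^p}\{m(x+\tau v)-m(x)\}^2dx\,d\tau.$$
With $b=\beta^Tv$, the increment equals $\tau b^T\beta^T(x+\tau v/2)/(8p)+o(\tau|b|)$, uniformly. The leading term is affine in $x$ with gradient of length $\tau|b|/(8p)$. So the integral is at least $c|b|^2$, with $c$ depending only on $p$.

**(ii) Clusters.** Give a point $x$ the coordinate $z=u/r$ and the *label* $\lfloor z\rfloor\in\mathbb Z^q$. The function
$$H(a,x)=\{m_0(a,x)-m_1(a,x)\}/\delta$$
is affine in $a$, with uniformly bounded coefficients. Since $\delta\le r$, there is a constant $R$ such that $m_0$, $m_1$ and $H$ at $x$ involve only those $a_l$ with $l$ within $R$ of the label of $x$. Distances between lattice points are in the maximum norm.

Join two design points if their labels are within $2R$, and call the connected components *clusters*. To a cluster attach the set $\mathcal I$ of indices within $R$ of one of its labels. Different clusters have disjoint sets $\mathcal I$.

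For a cluster $x_1,\dots,x_k$ with $k\le K$, define
$$T_l(a)=\frac\delta A\sum_{j=1}^kH(a,x_j)\,S_lL_j\quad(l\in\mathcal I),\qquad T_l(a)=0\quad(l\notin\mathcal I).$$
The map $T$ depends on $a$ only through $a_{\mathcal I}$. By polynomial reproduction, at each point of the cluster,
$$m_1(a+T(a),x_i)=m_0(a,x_i)-\delta(1-\lambda_i)H(a,x_i)=:m_i^*(a).\tag{8}$$

For each possible label $l$, let the *window* $\mathcal W_l$ consist of the points of the cube with label within $2RK$ of $l$. Call a design *sparse* if no window contains more than $K$ points. For any density bounded by 2, the probability that the design is not sparse is at most
$$Cr^{-q}(nr^q)^{K+1}=Cn^{1-K\epsilon}\to0.$$
In a sparse design, a cluster containing the label $l$ lies in $\mathcal W_l$: a path leaving the window would first visit $K+1$ points in it. That cluster can therefore be determined from the points in $\mathcal W_l$. We say that a cluster is *anchored* at its lexicographically smallest label.

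**(iii) Replacing the shift by a weight.** Fix $l$. For a configuration of at most $K$ points in $\mathcal W_l$, let $T$ be the map for the cluster anchored at $l$, or zero if there is none. Let $p_\alpha$ run over the orthonormal product Legendre polynomials of total degrees $1,\dots,K$ in the coefficients with index within $2RK+R$ of $l$. Their number is bounded. Put
$$E_{l\alpha}=\int\{p_\alpha(a+T(a))-p_\alpha(a)\}\,d\pi(a),\qquad Q_l(a)=1+\sum_\alpha p_\alpha(a)E_{l\alpha}.$$

If $p_\alpha$ involves a coefficient outside $\mathcal I$, integration in that coefficient gives $E_{l\alpha}=0$. Thus $Q_l$ depends on $a$ only through $a_{\mathcal I}$. By orthonormality, for every polynomial $h$ of degree at most $K$ in $a_{\mathcal I}$,
$$\int h(a)Q_l(a)\,d\pi=\int h(a+T(a))\,d\pi.\tag{9}$$

Regard $E_{l\alpha}$ as a family of symmetric functions of the configuration. Its component of order zero vanishes. We claim that
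$$\|E_{l\alpha}\|_*\le Cn^{-\epsilon}\log^Kn.\tag{10}$$
To see this, split according to the labels of the points. There are boundedly many cases, and the indicator of each is a product of one-point functions. In each case the cluster and $\mathcal I$ are fixed. Apply Lemma 5.2 in the coordinate $z-l$. Each coefficient of the affine map $T$ then has norm at most
$$C(\delta/A)t^{-1}\log^{K-1}n=Cn^{-\epsilon}\log^Kn.$$
Since $E_{l\alpha}$ is a polynomial in these coefficients, with bounded degree, bounded coefficients and no constant term, (10) follows.

**(iv) The priors.** Apply Lemma 5.1 in each window to the families $\|p_\alpha\|_\infty E_{l\alpha}$. Draw $a$ from $\pi$. Given $a$, draw independent functions $\varphi_l$, one for each window, using

- $b=0$ under hypothesis 0;
- $b_\alpha=p_\alpha(a)/\|p_\alpha\|_\infty$ under hypothesis 1.

The conditional moments of $\varphi_l$ up to order $K$ are $F_l$ under hypothesis 0 and $F_lQ_l(a)$ under hypothesis 1.

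Extend each $\varphi_l$ by 1 outside its window, and put $\varphi=\prod_l\varphi_l$. The windows have bounded overlap. For a small fixed $\vartheta$, the density $\varphi/\int\varphi$ therefore lies between $1/2$ and $2$. Under hypothesis $j$, use this density and the regression $m_j$. Finally, reweight each prior in proportion to $(\int\varphi)^n$. The resulting mixture density of the sample is a constant multiple of
$$E_j\prod_{i=1}^n\varphi(x_i)\frac{1+y_im_j(a,x_i)}2,\tag{11}$$
where $E_j$ refers to the prior before reweighting.

**(v) Comparison.** Fix a sparse design, and evaluate each $F_l$ and $Q_l$ at the points in $\mathcal W_l$. Under hypothesis 0, (11) equals
$$\Big(\prod_lF_l\Big)\int\prod_i\frac{1+y_im_0(a,x_i)}2\,d\pi.$$
Under hypothesis 1, the integral contains the additional factor $\prod_lQ_l(a)$, and it factorizes over clusters. The likelihood of a cluster is a polynomial of degree at most $K$ in $a_{\mathcal I}$. By (8) and (9), expression (11) therefore equals
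$$\Big(\prod_lF_l\Big)\int\prod_i\frac{1+y_im_i^*(a)}2\,d\pi.$$

For large $n$ we have $|m_i^*|\le1/2$, so both integrals are probability mass functions in $y$. Thus the two design laws coincide conditionally on sparseness. Given a sparse design, convexity and (8) bound the Kullback–Leibler divergence between the response laws by $C\delta^2\sum_j(1-\lambda_j)$.

Fix $\gamma\in(0,q)$. On sparse designs, Lemma 5.2 gives
$$1-\lambda_j\le t^\gamma\prod_{i\le n,\ i\ne j}\big\{1+C|z_i-z_j|^{-\gamma}I(|z_i-z_j|\le C)\big\}.$$
Under any design density bounded by 2, the right side has expectation at most $t^\gamma(1+Cr^q)^n\le Ct^\gamma$. By Pinsker's inequality, the total variation distance between the two mixtures is at most
$$o(1)+C(n\delta^2t^\gamma)^{1/2}.$$
Since $n\delta^2t^q=n^{-2\epsilon(1+s/q)}$, this tends to zero when $\gamma$ is close enough to $q$. The two-hypothesis testing bound gives
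$$\mathcal R_n\ge c\delta=cn^{-(s+1)/(q+2)-\epsilon(1+s/q)}.$$
As $\epsilon$ is arbitrary, the second assertion follows.

For the first assertion, and any $q$, take the uniform design, omit the spline term and let $\delta=cn^{-1/2}$ in (i). The divergence between the two sample laws is at most $Cn\delta^2$, which is small for small $c$. Hence $\mathcal R_n\ge cn^{-1/2}$. □

## 6. Conclusions

The conditional variance inequality in [11] is needed by simple contour regression, but not for $\sqrt n$-exhaustive estimation as such. The linearity condition has a different status. With it, and a regular predictor, the $\sqrt n$-rate is available for every regression and every $q$. Without it, no rate is available in general. Over the Hölder classes with $s>1$, the minimax risk is of order $n^{-1/2}$ when $q\le2s$ and equals $n^{-(s+1)/(q+2)+o(1)}$ when $q>2s$.

Several questions remain. We have not determined the subpolynomial factor for $q>2s$, or the exponent for $s\le1$. We do not know whether continuity of $\Sigma(u)$ can be removed from (L). As in [11], $q$ is assumed known, and the estimator of Section 4 also uses $s$, $L$ and $\kappa$. Finally, unlike contour regression, our estimators require a search over $\mathcal G$, and we make no claim that they are computationally efficient for large $p$.

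## APPENDIX

**PROOF OF LEMMA 2.2.** Define
$$T(P)=\int E\{\Pr(Y\le y\mid PX)^2\}\,d\Phi(y).$$
Then $T(P)\le T(I_p)$. Equality holds exactly when $\Pr(Y\le y\mid PX)=\Pr(Y\le y\mid X)$ for almost all $y$, that is, when $Y\perp\!\!\!\perp X\mid PX$. So $P_0$ is the unique maximizer of $T$ on $\mathcal G$.

The map $(a,b)\mapsto a^2/b$ is homogeneous of degree one and Lipschitz on $0\le a\le b$. Hence $\int(d\nu/d\mu)^2d\mu$ is Lipschitz in total variation on pairs of measures $0\le\nu\le\mu$. The integrand of $T(P)$ is this functional, applied to the images under $P$ of $\Pr(X\in\cdot\,,Y\le y)$ and $\Pr(X\in\cdot)$.

These two measures have densities with respect to a rotation-invariant Radon measure. In case (L) it is Lebesgue measure. In case (E) it is the law of $X$ after standardization, which acts on $\mathcal G$ as a homeomorphism. Rotations act continuously on $L^1$ of such a measure. By dominated convergence, $T$ is continuous on $\mathcal G$.

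Let $\bar T_n$ be $T_n$ with the true law in place of $F_n$. The events $\{B^TX\in Q,\ Y\le y\}$, with $Q$ a cube or the complement of a cube, form a Vapnik–Chervonenkis class. The Lipschitz property therefore gives
$$\sup_B|T_n(B)-\bar T_n(B)|=O_p(J_n^{2q}n^{-1/2})=o_p(1).$$
Jensen's inequality gives $\bar T_n(B)\le T(BB^T)$. Approximation in $L^2$ by continuous, compactly supported functions gives $\bar T_n(B_0)\to T(P_0)$. It follows that $T(\tilde P)\ge T(P_0)-o_p(1)$. Continuity of $T$ and compactness of $\mathcal G$ complete the proof. □

**PROOF OF LEMMA 5.1.** A measure on functions will mean a measure on a parameter space that indexes them in a jointly measurable way. The *moments* of such a measure $\nu$ are the family $(\int\varphi^{\otimes k}d\nu)_{k\le K}$.

We first show that every family $G$ of finite norm is the moment family of a signed measure $\nu[G]$ on functions with values in $[1-\vartheta,1+\vartheta]$, with total variation at most $C\|G\|_*$. By symmetrization and polarization, it suffices to treat a family whose only nonzero component is $\psi^{\otimes k}$, with $|\psi|\le1$. This family is the coefficient of $\lambda^0e^k$ in the polynomial
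$$(\lambda,e)\longmapsto\big((\lambda+e\psi)^{\otimes j}\big)_{j\le K}.$$
Interpolation on a fixed grid in $[1,1+\vartheta/2]\times[0,\vartheta/2]$ expresses that coefficient as a bounded linear combination of values of the polynomial, as required.

Let $G^{(0)}$ be the family of ones. It is the moment family of the point mass $\delta_{\mathbf 1}$ at $\varphi\equiv1$. Recursively, put $\nu_{j\alpha}=\nu[G^{(j)}E_\alpha]$, and let $G^{(j+1)}$ be the moment family of $\sum_\alpha|\nu_{j\alpha}|$. For small $\eta_*$,
$$\|G^{(j+1)}\|_*\le CM\eta_*\|G^{(j)}\|_*\le\tfrac12\|G^{(j)}\|_*.$$
The measure
$$\delta_{\mathbf 1}+\sum_{j\ge0}\sum_\alpha\big(|\nu_{j\alpha}|+b_\alpha\nu_{j\alpha}\big)$$
is therefore finite and nonnegative. Its moments are $(\sum_jG^{(j)})(1+\sum_\alpha b_\alpha E_\alpha)$. Its total mass does not depend on $b$, because $E_{\alpha,0}=0$. Dividing by this mass gives $\Lambda_b$ and $F$. □
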